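\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
\newtheorem{df}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\Dt}{\mathcal D_{\mathrm{top}}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\B}{\mathcal B}
\newcommand{\bF}{\bar F}
\newcommand{\ld}[1]{{}^*\!#1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{Commuting non-local charges and rational R-matrices for Yetter-Drinfeld modules}
\author{Claude}
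\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ucher and Runkel identified the solutions of the commutation condition, which describe non-local conserved charges of a perturbed conformal field theory, with Yetter-Drinfeld modules over two tensor algebras. They asked for the largest commuting families of solutions. We prove that in a braided fusion category all solutions commute, provided that the perturbing field satisfies a non-nilpotency condition. Any two simple solutions are then exchanged by an R-matrix which is rational in the spectral parameter. The result covers the $(1,2)$-, $(1,3)$- and $(1,5)$-perturbations of the Virasoro minimal models $M(p,q)$ apart from a few values of $q$. The condition cannot be omitted: for the $(1,3)$-perturbation with $q\ge5$, commutativity fails precisely when $q=6$.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}

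A topological defect in a two-dimensional conformal field theory (CFT) can sometimes be perturbed so that its operator commutes with a perturbed Hamiltonian. A sufficient criterion is the \emph{commutation condition} of \cite{Run10,BR12}. For integrability one also needs the resulting charges to commute with each other. We show that for a large class of rational CFTs this second property follows from the first.

\medskip

Let $\cD$ be a braided fusion category over $\C$ with braiding $c$, such as the category of topological defects of a diagonal rational CFT. The perturbing bulk field is described by objects $F,\bF\in\cD$ and a pairing $b:F\ot\bF\to\one$. We assume throughout that $b$ is a duality. A \emph{solution} is an object $X\in\cD$ with morphisms $e:F\ot X\to X$ and $f:X\ot\bF\to X$ such that
\begin{equation}\label{eq:cc}
 e(1\ot f)-f(e\ot1)=(b\ot1)(1\ot c_{X,\bF})-(1\ot b)(c_{F,X}\ot1)\ .
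\end{equation}
This is the commutation condition of \cite{BR12}, with $e=m_{F^+}$ and $f=m_{F^-}c_{X,\bF}$. Each solution belongs to a family $X(z)=(X,ze,z^{-1}f)$, $z\in\C^\times$.

Denote the category of solutions by $\cY$. The main theorem of B\"ucher and Runkel \cite[Thm.\,4.8]{BR12} identifies $\cY$, as a monoidal category, with the finite-length Yetter-Drinfeld modules over the tensor algebras $T(F)$ and $T(\bF)$. A defect operator, when it exists, depends only on the class of the solution in the Grothendieck ring $K_0(\cY)$. The problem posed in \cite{BR12} is therefore to find commuting families in $K_0(\cY)$ of the greatest possible size. Their theorem does not settle this, because tensor algebras have no duals and the usual braiding of Yetter-Drinfeld modules is unavailable.

Our answer involves the Nichols algebras $\B(F)$ and $\B(\bF)$. It also involves connected \'etale algebras, that is, commutative separable algebras $Z$ with $\Hom(\one,Z)=\C$. In CFT these describe extensions of the chiral algebra. Let $\cD_0$ be the fusion subcategory generated by $F$. The words finite and infinite always refer to length.

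\begin{cond}\label{cond}
For $G\in\{F,\bF\}$ and every connected \'etale algebra $Z\in\cD_0$, we have $\Hom(G,Z)=0$, and every non-zero subobject of $G\ot Z$ generates an infinite subalgebra of $\B(G)\ot Z$ (for either of the two braided tensor products of algebras).
\end{cond}

For example, let $F$ be simple and non-invertible. Then the condition holds if $\B(F)$ is infinite and no simple summand of $F\ot\bF$ other than $\one$ occurs in a connected \'etale algebra (Lemma~\ref{lem:suff}). Our main result is that the largest commuting family consists of all solutions.

\begin{thm}\label{thm:main}
Assume Condition~\ref{cond}.
\begin{enumerate}[(i)]
\item Forgetting either of the two actions is a fully faithful functor on $\cY$ which preserves simple objects.
\item For any simple solutions $M,N$ there is a morphism of solutions
\[ R_{M,N}(z):M\ot N(z)\longrightarrow N(z)\ot M \]
which is rational in $z$ and regular at $0$, with $R_{M,N}(0)=c_{M,N}$. It is invertible for all but finitely many $z$.
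\item The ring $K_0(\cY)$ is commutative.
\end{enumerate}
\end{thm}

The second result applies this to minimal models, and shows that the theorem is false without a hypothesis on $F$.

\begin{thm}\label{thm:mm}
Let $\cD$ be the category of the Virasoro minimal model $M(p,q)$. The conclusions of Theorem~\ref{thm:main} hold in the following cases:
\[
 F=(1,2),\ q\ge4\,;\qquad F=(1,3),\ q\ge5,\ q\ne6\,;\qquad F=(1,5),\ q\ge7,\ q\ne12\,.
\]
For $F=(1,3)$ and $q=6$ there is a solution $M$ such that $[M]$ and $[M(z)]$ do not commute if $z^3\ne1$.
\end{thm}

This includes the Ising model in a magnetic field and the scaling Lee-Yang model. Condition~\ref{cond} is not necessary for commutativity, as the case $F=\one$ shows. Our results are algebraic, and we do not address the existence of the defect operators.

\medskip

Earlier commutativity results concern particular solutions. In \cite{BR12} these are modules over dualisable Nichols algebras, certain locally nilpotent modules, and, for the free boson, modules over the quantum loop algebra at generic parameter, where \cite{FR99} applies. Ambrosino, Runkel and Watts \cite{ARW25a,ARW25b} construct one-parameter families of solutions in minimal models and verify commutativity family by family. Fendley \cite{Fen20} solves a related linear equation for R-matrices in many examples. For quantum affine algebras at generic parameter, the preservation of simple objects in (i) is known from \cite{BT04,Bow07}.

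The proof uses neither a quantum group nor a classification of solutions. After a rescaling, $M\ot N(z)$ and $N(z)\ot M$ are two deformations of the same object at $z=0$. A K\"unneth argument shows that the second has the form $M'\ot N'(z)$ for formal deformations $M',N'$ of $M,N$. This step is modelled on the refactorisation of cyclic representations at roots of unity \cite{BS90,Tar92}. A degree count then shows that the internal endomorphism algebra of $N'$ has traces independent of $z$. By Hilbert's theorem on the null cone, Condition~\ref{cond} turns this into $N'\cong N$, and likewise $M'\cong M$.

\medskip

Section~\ref{sec:prelim} fixes conventions, and Section~\ref{sec:nil} proves part (i) of Theorem~\ref{thm:main}. Section~\ref{sec:gauge} removes the internal symmetries of a pair of solutions by passing to bimodules. Parts (ii) and (iii) are proved in Section~\ref{sec:R}, and Theorem~\ref{thm:mm} in Section~\ref{sec:mm}. The appendix contains a test for $\B(F)$ to be infinite, which is needed only in the examples.

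\section{Modules over the tensor algebras}\label{sec:prelim}

\subsection{Conventions}

We suppress associators, often omit $\ot$ between objects, and write $1$ for identity morphisms. The Frobenius-Perron dimension of $X$ is $|X|$. The two duals of $X$ have evaluations $X^*X\to\one$ and $X\,\ld X\to\one$. Thus the algebra $XX^*$ acts on $X$ from the left, and $\ld XX$ acts from the right.

A \emph{left module} is a pair $(X,e:FX\to X)$, and a \emph{right module} is a pair $(X,f:X\bF\to X)$. A \emph{triple} $(X,e,f)$ carries both structures, with no compatibility imposed. The $n$-fold actions are $e^{(n)}$ and $f^{(n)}$, and a module is \emph{nilpotent} if its $n$-fold action vanishes for some $n$. Objects of $\cD$ are regarded as triples with zero actions. The tensor product is
\begin{equation}\label{eq:tensor}
 e_{XY}=e_X\ot1+(1\ot e_Y)(c_{F,X}\ot1)\ ,\qquad
 f_{XY}=1\ot f_Y+(f_X\ot1)(1\ot c_{Y,\bF})\ .
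\end{equation}

Write $\kappa_X=\kappa(e,f)$ for the left hand side of \eqref{eq:cc} and $\omega_X=\beta_X-\beta'_X$ for its right hand side. Note that $\omega$ is natural for all morphisms of $\cD$. For $\alpha:FX\bF\to X$ and $\alpha':FY\bF\to Y$ set
\[ \alpha\boxplus\alpha'=(\alpha\ot1)(1\ot c_{Y,\bF})+(1\ot\alpha')(c_{F,X}\ot1)\ . \]
The computation in \cite[Prop.\,4.2]{BR12} shows that for any two triples
\begin{equation}\label{eq:add}
 \kappa_{XY}=\kappa_X\boxplus\kappa_Y\ ,\qquad \omega_{XY}=\omega_X\boxplus\omega_Y\ .
\end{equation}
Each dual of a triple has unique actions for which evaluation and coevaluation are morphisms of triples. They depend linearly on $e$ and $f$. Applying \eqref{eq:add} to the evaluation shows that duals of solutions are solutions.

An object $U$ with zero actions is a solution if and only if $c_{U,F}c_{F,U}=1$. These objects form the fusion subcategory $\Dt$ of defects which remain topological. For $U\in\Dt$ and $X\in\cY$, both $c_{U,X}$ and $c_{X,U}$ are morphisms in $\cY$.

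Reversing the order of the tensor product exchanges $(F,e)$ with $(\bF,f)$ and preserves \eqref{eq:cc}, \eqref{eq:tensor} and Condition~\ref{cond}. So every statement below has a \emph{mirror image}.

If $P$ is an algebra with product $\mu$ and $a:F\to P$ is a morphism, then
\[ \ad_a=\mu(a\ot1)-\mu(1\ot a)c_{F,P} \]
makes $P$ an algebra in the category of left modules. In other words, it obeys the braided Leibniz rule. For a left module $X$, the action of $\ld XX$ on $X$ is a module map. Writing this out gives
\begin{equation}\label{eq:ad}
 e_{\ld XX}=\ad_a\ ,\quad\text{where $a:F\to\ld XX$ is the transpose of } -e\,c_{F,X}^{-1}\ .
\end{equation}

Finally, $\B(F)$ is the quotient of $T(F)$ by the kernels of the braided symmetrisers. Replacing $c$ by $c^{-1}$ multiplies a symmetriser by an invertible braid and leaves its kernel unchanged.

\subsection{Separable algebras and quivers}

We use three known facts.

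\begin{enumerate}
\item[(F1)] An algebra in a fusion category with no non-zero nilpotent ideal is exact \cite{CSZ25}. Hence its module category is semisimple and it is separable.

\item[(F2)] Let $X$ be a simple left module. Let $P\subset XX^*$ be the image of $T(F)$, and let $A\subset\ld XX$ be the largest subobject killed by $e$. As $P$ has a faithful simple module, (F1) applies to it. In particular $XU$ is a semisimple left module for all $U\in\cD$. The object $X$ generates the module category of $P$-modules, and $A$ is its internal endomorphism algebra. By Ostrik's theorem \cite{Ost03}, \cite[Ch.\,7]{EGNO15}, $A$ is separable and $X$ is an invertible $P$-$A$-bimodule. In particular $|P|\,|A|=|X|^2$. Here $F$ may be any object.

\item[(F3)] Left modules are representations of a finite quiver whose vertices are the simple objects (cf.\ \cite{AKRW26}), and the same holds for triples. The $\Aut(X)$-invariant polynomials on the space of actions on $X$ are generated by traces along oriented cycles. Two actions have the same invariants if and only if they have the same composition factors \cite{LP90}. So the null cone consists of the nilpotent actions.
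\end{enumerate}

\section{Nilpotent actions and restriction to one chirality}\label{sec:nil}

\begin{lem}\label{lem:weyl}
Let $A\in\cD$ be an algebra in the category of left modules and $Z\subset A$ a subalgebra killed by $e$. Let $x:S\to A$ and $j:S\to\bF Z$ satisfy $e(1\ot x)=(b\ot1)(1\ot j)$. Form the algebra $\B(\bF)\ot Z$ with the crossing $c^{-1}_{-,Z}$. Then its subalgebra generated by $j(S)$ is isomorphic in $\cD$ to a subobject of $A$. In particular it is finite.
\end{lem}

\begin{proof}
Extend $b$ by the Leibniz rule to an action on $T(\bF)$. Then $T(\bF)\ot Z$ is an algebra in left modules, and $j$ obeys the same relation as $x$. Let $x^n$ and $j^n$ be the $n$-fold products. The Leibniz rule gives $e^{(n+1)}(1\ot x^n)=0$ and
\[ e^{(n)}(1\ot x^n)=e^{(n)}(1\ot j^n)\ :\ F^nS^n\to Z\ . \]
On $\bF^n$, the action $e^{(n)}$ is the symmetriser for $c^{-1}$ followed by the duality pairing.

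Let $A_n$ be the largest subobject of $A$ killed by $e^{(n+1)}$. Then $e^{(n)}$ embeds $A_n/A_{n-1}$ into $\bF^nA$. By the above, the image contains a copy of the degree $n$ part of the subalgebra generated by $j(S)$. Now sum over $n$ and use semisimplicity of $\cD$.
\end{proof}

From here to the end of Section~\ref{sec:R} we assume Condition~\ref{cond}. It is inherited by summands of $F$.

\begin{lem}\label{lem:nil}
Let $P\in\cD$ be an algebra generated by $a:F\to P$. If the left module $(P,\ad_a)$ is nilpotent, then $a^n=0$ for some $n$.
\end{lem}

\begin{proof}
If not, $a$ acts non-trivially on some simple $P$-module $X$. Replace $P$ by its image in $XX^*$, and let $Z\subset P$ be the largest subobject killed by $\ad_a$. This is a subalgebra. Since $a$ generates $P$, we have $\mu c_{P,Z}=\mu$ on $PZ$. So $Z$ is commutative, and for a non-zero ideal $I\subset Z$ the subobject $I\cdot X$ is a non-zero $P$-submodule, hence all of $X$. Thus $Z$ has no non-zero nilpotent ideal. By Schur's lemma $\Hom(\one,Z)=\C$, so by (F1) $Z$ is a connected \'etale algebra in $\cD_0$.

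As $a\neq0$ and $\Hom(F,Z)=0$, we have $Z\ne P$. By nilpotency there is a subobject $S\subset P$ with $0\ne\ad_a(FS)\subset Z$. Lemma~\ref{lem:weyl} now contradicts Condition~\ref{cond}.
\end{proof}

\begin{lem}\label{lem:adinf}
Let $S$ be a simple summand of $F$. Define subobjects of $\B(S)$ by $L_1=S$ and $L_{m+1}=\ad(SL_m)$, where $\ad$ is taken for the inclusion of $S$. Then $L_m\ne0$ for all $m$.
\end{lem}

\begin{proof}
Suppose that $L_m=0$ for some $m$. By the Leibniz rule, $\ad$ is then nilpotent on every finite quotient algebra of $\B(S)$. We construct a finite $\B(S)$-module which is not nilpotent, in contradiction to Lemma~\ref{lem:nil} for $S$.

A graded left ideal has finite quotient exactly when it contains one whole homogeneous component of $\B(S)$. Since $\B(S)$ is infinite, Zorn's lemma gives a graded left ideal which is maximal among those with infinite quotient. Call the quotient $X$. Then $X_{n+1}=S\cdot X_n\neq0$ for all $n\ge0$, and every non-zero graded submodule of $X$ contains $X_n$ for all large $n$.

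Let $m$ be maximal such that $L_m$ acts non-trivially on $X$. Since $L_{m+1}$ acts as zero, the action $L_mX\to X$ is a module map. It is onto in large degrees, and so are its iterates $L_m^kX\to X$. As $\cD$ has finitely many simple objects, we find a simple $U$ and non-zero module maps $\phi_i:UX\to X$ of degrees $n_1<n_2<\cdots$. Consider
\[ (\phi_1,\dots,\phi_r):UX_n\longrightarrow X_{n+n_1}\oplus\dots\oplus X_{n+n_r}\ . \]
If this is onto for all $n\ge n_0$, then $\delta=\inf_{n\ge n_0}|X_n|\ge1$ satisfies $|U|\delta\ge r\delta$. So there is a smallest $r\ge2$ for which it is not onto in all large degrees.

For this $r$, the map $\phi_r$ vanishes on the kernel of $(\phi_1,\dots,\phi_{r-1})$. Otherwise it would map that kernel onto $X$ in large degrees, and $(\phi_1,\dots,\phi_r)$ would be onto there. Hence $\phi_r=\sum_{i<r}p_i\phi_i$ in large degrees, with module maps $p_i$. One of them is a non-zero module map $p:X_{\ge k}\to X$ of some degree $d>0$.

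The image of $p$ contains all large degrees. The kernel of $p$ is zero, since otherwise the image would be finite. After increasing $k$, all maps $p:X_n\to X_{n+d}$ with $n\geq k$ are invertible. Then $Y=X_{\ge k}/(p-1)X_{\ge k}$ is finite and non-zero, and $S\cdot Y=Y$.
\end{proof}

\begin{prop}\label{prop:singular}
Let $X$ be a solution and $U\subset X$ a subobject killed by one of the two actions. Then $U$ is killed by both, lies in $\Dt$, and has no simple summand in common with $F$ or $\bF$.
\end{prop}

\begin{proof}
By mirror symmetry we may assume that $U$ is killed by $f$. Consider the simple objects which occur in some solution as a subobject killed by $f$. By \eqref{eq:tensor}, their direct sums are closed under tensor products, so they form a fusion subcategory $\mathcal E$. In particular $\mathcal E$ is closed under duals.

\smallskip\noindent
\emph{No simple summand $S$ of $F$ lies in $\mathcal E$.} Suppose that $S$ is a subobject of a solution and is killed by $f$. Commuting $f$ through $e^{(n)}$ by \eqref{eq:cc} and using naturality of $\omega$, we get
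\begin{equation}\label{eq:shap}
 f(e^{(n)}\ot1)=-e^{(n-1)}\sum_{i=1}^n1_{F^{i-1}}\ot\omega_{F^{n-i}S}\qquad\text{on } F^nS\bF\ .
\end{equation}
Hence $s_n=f^{(n)}(e^{(n)}\ot1):F^nS\bF^n\to S$ does not depend on the ambient solution. Also, $f^{(n)}$ kills $\sum_{k<n}e^{(k)}(F^kS)$. In a finite solution these sums stabilise, so $s_n=0$ for large $n$.

Now make $T(F)$ an algebra in triples, with $e=\ad$ and $f|_{F\bF}=-b$. On the generator $F$ we find
\[ \kappa=(1\ot b)\big((1+c_{F,F}^{-1})(1-c_{F,F})\ot1\big)=\omega_F\ . \]
By \eqref{eq:add}, condition \eqref{eq:cc} holds on all of $T(F)$. In $T(F)/\one$ the subobject $S\subset F$ is killed by $f$, and \eqref{eq:shap} applies. So $s_n=0$ shows that $f^{(n+1)}$ kills $\ad^{(n)}(F^nS)\subset F^{n+1}$. On $F^{n+1}$, the action $f^{(n+1)}$ is up to sign a symmetriser followed by the duality pairing. Thus $\ad^{(n)}(F^nS)$ vanishes in $\B(F)$, which contains $\B(S)$. This contradicts Lemma~\ref{lem:adinf}.

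\smallskip\noindent
\emph{$U$ is killed by $e$.} We may take $U$ simple. Suppose that $e(FU)$ has a simple subobject $V$. We claim that $V\in\mathcal E$. This is clear if $V=U$. Otherwise the sum
\[ \Sigma=\bigoplus_{i=1}^kU^{i-1}VU^{k-i}\subset X^k \]
is direct. By \eqref{eq:cc} we have $f(V\bF)\subset U$, so $f$ transposes to a morphism $\Sigma\to U^kF$. For $k|V|>|U||F|$ its kernel is non-zero. Therefore a summand of $VU^{k-1}$ lies in $\mathcal E$, and so does $V$. But $VU^*$ contains a simple summand of $F$, contradicting the first step.

Finally, \eqref{eq:cc} gives $\omega_U=0$, that is, $U\in\Dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
Let $M,M'$ be solutions and $U\in\cD$ simple. A left module map $MU\to M'$ is the same as a morphism $U\to\ld MM'$ whose image is killed by $e$. If it is non-zero, Proposition~\ref{prop:singular} shows that $U\in\Dt$ and that it is a morphism in $\cY$. The case $U=\one$ gives full faithfulness.

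Let $M$ be a simple solution and $X\subset M$ a simple left submodule. By \eqref{eq:cc}, the subobjects $X_k=\sum_{i\le k}f^{(i)}(X\bF^i)$ are left submodules, and $X_k/X_{k-1}$ is a quotient of the left module $X\bF^k$. Their union is a subsolution, hence equals $M$. Take $k$ minimal with $X_k=M$. Since $X\bF^k$ is semisimple by (F2), there is a non-zero left module map $M\to X\bF^k$. Transposing gives a non-zero left module map $MU\to X\subset M$ for some simple $U$. Its image is a subsolution, so $X=M$. The statements for $f$ are the mirror images.
\end{proof}

\section{Bimodules over the surviving topological defects}\label{sec:gauge}

The K\"unneth argument requires that a simple solution $M$ admit no module maps $MU\to M$ other than the obvious ones. This can fail for $U\in\Dt$, but it becomes true in a suitable category of bimodules.

\subsection{The bimodule category}

Let $\Lambda$ be a separable algebra in $\Dt$ and let $\cC$ be the category of $\Lambda$-bimodules in $\cD$. This is a multi-fusion category. We write $\one=\bigoplus_i\one_i$ for the decomposition of its unit into simple objects. Tensor products and duals of objects of $\cC$ are taken in $\cC$.

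For $U\in\cD_0$ we denote the bimodule $U\ot\Lambda$ again by $U$. Since $U$ is transparent to $\Lambda$, the crossings $c_{U,X}$ and $c_{X,U}$ are bimodule maps, natural in $X\in\cC$. Only such crossings enter \eqref{eq:cc} and \eqref{eq:tensor}--\eqref{eq:ad}. So modules, triples and solutions make sense in $\cC$, and these formulas and (F3) remain valid. Let $\cC_i\subset\one_i\cC\one_i$ be the fusion subcategory generated by $\one_iF$.

\begin{lem}\label{lem:inherit}
Each $\cC_i$ is braided by these crossings and satisfies Condition~\ref{cond}.
\end{lem}

\begin{proof}
For $U,U'\in\cD_0$, the crossing $c_{U,U'}$ is natural in each argument for all morphisms of $\cC$. It therefore passes to direct summands, and $\cD_0\to\cC_i$ is a surjective braided tensor functor. Its right adjoint $I$ is exact, faithful and lax monoidal, and $I(UY)\cong U\,I(Y)$.

If $Z\in\cC_i$ is connected \'etale, so is $I(Z)$ (apply \cite[Lem.\,3.5]{DMNO13} to the functor from $\cD_0$ to $Z$-modules). We have $\Hom(G,Z)=\Hom(G,I(Z))=0$, and $I(\B(G)\ot Z)\cong\B(G)\ot I(Z)$ as algebras. If $0\ne S\subset GZ$ generated a finite subalgebra, so would $I(S)\subset G\,I(Z)$.
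\end{proof}

\begin{lem}\label{lem:nonsplit}
Let $X$ be a left module in $\cC$ and let $p:FS\to\one$ be a morphism in $\cC$.
\begin{enumerate}[(a)]
\item If $y:SX\to X$ satisfies $e(1\ot y)-y\,e_{SX}=p\ot1_X$, then $p\ot1_X=0$.
\item If $y:XS\to X$ satisfies $e(1\ot y)-y\,e_{XS}=(1_X\ot p)(c_{F,X}\ot1)$, then $1_X\ot p=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may take $S$ simple. If the conclusion fails, $S$ is a summand of some $\one_i\bF$. Then $y$ transposes to a morphism $x$ from $S$ to the non-zero algebra $\one_iXX^*\one_i$, respectively $\one_i\ld XX\one_i$, and $e(1\ot x)$ is $p$ followed by the unit. The subalgebra generated by $x$ is a submodule and lies in $\cC_i$. Lemma~\ref{lem:weyl} with $Z=\one_i$ contradicts Lemma~\ref{lem:inherit}.
\end{proof}

\subsection{Full solutions}

\begin{df}
A solution $M=\one_iM$ in $\cC$ is \emph{left full} if each of $e$ and $fc_{M,\bF}^{-1}$ generates the algebra $MM^*$. The mirror notion is \emph{right full}.
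\end{df}

Let $M$ be left full and let $\one_J$ be the sum of the $\one_j$ with $M\one_j\ne0$. The functor $S\mapsto MS$ is an equivalence from $\one_J\cC$ to $MM^*$-modules. Consequently:
\begin{itemize}
\item every left module map $M\to MS$ has the form $1\ot s$ with $s:\one\to S$;
\item every non-zero $M\one_j$ is simple for each of the two actions;
\item $MM^*$ lies in $\cC_i$, being generated by $F$.
\end{itemize}

\begin{prop}\label{prop:square}
Let $M,N$ be simple solutions in $\cD$. For a suitable $\Lambda$ there are solutions $\hat M,\hat N,\tilde M,\tilde N$ in $\cC$ and an isomorphism of objects $\sigma:\hat M\hat N\to\tilde N\tilde M$ with the following properties.
\begin{enumerate}[(a)]
\item $\hat M$ is left full, $\hat N$ is right full, and $\hat M\one_j\ne0$ if and only if $\one_j\hat N\ne0$.
\item Let $\ld{\hat N}\hat N$ and $\hat M\hat M^*$ act on $\tilde N\tilde M$ via $\sigma$. The transposes of these actions,
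\[ \tilde M\,(\ld{\hat N}\hat N)\to(\ld{\tilde N}\tilde N)\,\tilde M\qquad\text{and}\qquad(\hat M\hat M^*)\,\tilde N\to\tilde N\,(\tilde M\tilde M^*)\ ,\]
are invertible.
\item Forgetting the bimodule structures turns $\hat M\ot\hat N(z)$, $\tilde N(z)\ot\tilde M$ and $\sigma$ into $M\ot N(z)$, $N(z)\ot M$ and $c_{M,N}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:singular}, the largest subobjects of $\ld MM$ killed by $e$ and by $f$ coincide and lie in $\Dt$. Call this algebra $A$. A morphism $MU\to M$ is a right module map exactly when it intertwines the left $\bF$-actions given by $fc_{M,\bF}^{-1}$. By Theorem~\ref{thm:main}\,(i) we may therefore apply (F2) to both $e$ and $fc_{M,\bF}^{-1}$, with the same $A$. So $A$ is separable, and $M$ is left full as a $\one$-$A$-bimodule. Denote this bimodule by $\tilde M$. The mirror construction gives $A'\subset NN^*$ and a right full $A'$-$\one$-bimodule $\tilde N$.

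Let $\boxtimes$ be the usual monoidal product on the bicategory of algebras and bimodules in $\cD$. Here $X\boxtimes Y$ is the object $X\ot Y$, and whenever an object $U$ from the first factor crosses an object $V$ from the second, we use $c_{U,V}^{\pm1}$. Put
\[ \Lambda=\one\oplus A\oplus A'\oplus(A\boxtimes A')\ ,\qquad\hat M=\tilde M\boxtimes A'\ ,\qquad\hat N=A\boxtimes\tilde N\ . \]
The operations $-\boxtimes A'$ and $A\boxtimes-$ are exact and preserve relative tensor products and duals. As $A,A'\in\Dt$, they commute with tensoring by $F$ and $\bF$ and with the crossings. So they preserve solutions and fullness. They also preserve injectivity of $A\to\ld{\tilde M}\tilde M$ and $A'\to\tilde N\tilde N^*$. Hence every summand of $A\boxtimes A'$ acts non-trivially on both $\hat M$ and $\hat N$. This gives (a).

Let $\sigma$ be the interchange isomorphism
\[ \hat M\ot_{A\boxtimes A'}\hat N\ \cong\ \tilde M\boxtimes\tilde N\ \xrightarrow{\ c_{M,N}\ }\ \tilde N\ot\tilde M\ . \]
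The first identification is induced by the actions of $A$ and $A'$ and by crossings with them. These are morphisms of solutions for every $z$, which gives (c). By naturality of $c$, the two maps in (b) are the interchange isomorphisms for the pairs $(\tilde M,\ld{\tilde N}\tilde N)$ and $(\tilde M\tilde M^*,\tilde N)$.
\end{proof}

\section{Construction of the R-matrix}\label{sec:R}

We work in $\cC$ with the data of Proposition~\ref{prop:square}, and write $M,N$ for $\hat M,\hat N$ until Section~\ref{ssec:proof}. A \emph{deformation} of a module or triple has the same underlying object, and its actions are power series in $z$ with the given constant terms. A \emph{gauge transformation} is an automorphism over $\C[[z]]$ with constant term $1$.

For deformations $M'=(M,e'_M,f'_M)$ and $N'=(N,e'_N,f'_N)$, which need not be solutions, put
\[ M'*N'=(M,e'_M,zf'_M)\ot(N,ze'_N,f'_N)\ . \]
Then $\kappa_{M'*N'}=z(\kappa_{M'}\boxplus\kappa_{N'})$. Let $W$ be the triple $(\tilde N,ze,f)\ot(\tilde M,e,zf)$, transported to $MN$ by $\sigma$. Thus $M*N$ and $W$ are $M\ot N(z)$ and $\tilde N(z)\ot\tilde M$ with the right action multiplied by $z$. Naturality of the braiding and \eqref{eq:add} give
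\[ W\equiv M*N \pmod z\ ,\qquad \kappa_W=z\,\omega_{MN}\ . \]
Our aim is to show that $W$ is gauge equivalent to $M*N$.

\subsection{Refactorisation}

\begin{lem}\label{lem:refac}
$W$ is gauge equivalent to $M'*N'$ for some deformations $M',N'$.
\end{lem}

\begin{proof}
Consider the complex
\[ \End(MN)\longrightarrow\Hom(FMN,MN)\oplus\Hom(MN\bF,MN)\longrightarrow\Hom(FMN\bF,MN) \]
in degrees $0,1,2$. Its differentials are the linearisations of the gauge action and of $\kappa$ at $(e_M\ot1,1\ot f_N)$. For each simple $S\in\cC$ define complexes in degrees $0,1$ by
\begin{align*}
 \mathsf L_S&:\Hom(M,MS)\to\Hom(FM,MS)\ ,& dx&=(e\ot1)(1\ot x)-xe\ ,\\
 \mathsf R_S&:\Hom(SN,N)\to\Hom(SN\bF,N)\ ,& dy&=f(y\ot1)-y(1\ot f)\ .
\end{align*}
By duality and semisimplicity, the composition $x\ot y\mapsto(1\ot y)(x\ot1)$ identifies $\bigoplus_S\mathsf L_S\ot_\C\mathsf R_S$ with the first complex, up to signs.

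By fullness, $H^0(\mathsf L_S)$ and $H^0(\mathsf R_S)$ vanish unless $S$ is a summand of $\one$, and then they are spanned by the canonical maps. The K\"unneth formula gives our first claim.

\smallskip\noindent
\emph{Claim 1. Every $1$-cocycle is a coboundary plus a cochain $(\epsilon\ot1,\,1\ot\phi)$, with $\epsilon:FM\to M$ and $\phi:N\bF\to N$.}

\smallskip\noindent
\emph{Claim 2. Every $2$-coboundary of the form $\alpha\boxplus\alpha'$ is the coboundary of a cochain}
\[ \big((1\ot\epsilon)(c_{F,M}\ot1),\ (\phi\ot1)(1\ot c_{N,\bF})\big)\ ,\qquad\epsilon:FN\to N,\quad\phi:M\bF\to M\ . \]

To prove the second claim, define subspaces of $\mathsf L_S^1$ and $\mathsf R_S^1$ by
\[ \mathsf X_S=\{(1\ot p)c_{F,M}\mid p:F\to S\}\ ,\qquad\mathsf Y_S=\{\beta_N(i\ot1)\mid i:S\to F\}\ . \]
We omit $S$ and the sum over it. The elements $\alpha\boxplus0$ form $\mathsf L^1\ot\mathsf Y$, and the elements $0\boxplus\alpha'$ form $\mathsf X\ot\mathsf R^1$. The cochains in Claim 2 form $\mathsf X\ot\mathsf R^0\oplus\mathsf L^0\ot\mathsf Y$. Lemma~\ref{lem:nonsplit}\,(b), with $S$ transposed, gives $\mathsf X\cap d\mathsf L^0=0$. Its mirror image gives $\mathsf Y\cap d\mathsf R^0=0$. Choosing complements, we obtain
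\[ (\mathsf L^1\ot\mathsf Y+\mathsf X\ot\mathsf R^1)\cap(d\mathsf L^0\ot\mathsf R^1+\mathsf L^1\ot d\mathsf R^0)=d\mathsf L^0\ot\mathsf Y+\mathsf X\ot d\mathsf R^0\ , \]
which is Claim 2.

\smallskip
Now suppose inductively that, after a gauge transformation of $W$,
\begin{equation}\label{eq:ind}
 W\equiv M'*N'\pmod{z^n}\ ,\qquad\kappa_{M'*N'}\equiv z\omega\pmod{z^{n+1}}\ .
\end{equation}
This holds for $n=1$ with $M'=M$ and $N'=N$. Gauge transformations preserve $\kappa_W=z\omega$, so the coefficient of $z^n$ in the difference of the two triples is a cocycle. By Claim 1 we can remove it by a gauge transformation $1+z^nx$ and a change of $e'_M$ and $f'_N$ in order $z^n$. The first congruence then holds modulo $z^{n+1}$, and the second remains true.

The coefficient of $z^{n+1}$ in $\kappa_{M'*N'}$ has the form $\alpha\boxplus\alpha'$. Comparison with $\kappa_W=z\omega$ shows that it is a coboundary. Changing $e'_N$ and $f'_M$ in order $z^n$ changes $M'*N'$ in order $z^{n+1}$ by an arbitrary cochain of the form in Claim 2. So we can make this coefficient vanish, and \eqref{eq:ind} holds for $n+1$. The corrections converge $z$-adically.
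\end{proof}

\subsection{Triviality of the deformations}

We need traces that do not rely on a pivotal structure. In a braided fusion category put
\[ \tau(g)=\sum_{S\text{ simple}}|S|\,\tr\big(g\,|\Hom(S,X)\big)\qquad\text{for } g\in\End(X)\ . \]
This is invariant under conjugation, and $\tau(1_Q\ot g)=|Q|\,\tau(g)$. For a morphism $\psi:U\to UF^k$ and a left module $X$ let
\[ \Psi=(1\ot e^{(k)})(\psi\ot1)\in\End(UX)\ ,\qquad t_\psi(X)=\tau(\Psi)\ . \]
Then $t_\psi$ is an invariant polynomial in $e$, homogeneous of degree $k$.

\begin{lem}\label{lem:trace}
The following hold for left modules in a braided fusion category.
\begin{enumerate}[(a)]
\item If $t_\psi(X)=0$ for all $\psi$ with $k\ge1$, then $X$ is nilpotent.
\item Let $Q\ne0$ be a left module and $V'=(V,e')$ a deformation of a left module. Suppose that $Q\ot(V,ze')$ is isomorphic over $\C[[z]]$ to a module whose action is a polynomial of degree at most one in $z$. Then every $t_\psi(V')$ is independent of $z$.
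\end{enumerate}
\end{lem}

\begin{proof}
(a) Each power $\Psi^m$ is the operator belonging to an iterate of $\psi$. Hence $\sum_\lambda|(UX)_\lambda|\,\lambda^m=0$ for all $m\ge1$, where $(UX)_\lambda$ are the generalised eigenobjects of $\Psi$. The weights are positive, so $\Psi$ is nilpotent. For simple $U$, the operators induced on $\Hom(\one,UX)\cong\Hom(U^*,X)$ include all oriented cycles at the vertex $U^*$. Now apply (F3).

(b) Expanding \eqref{eq:tensor}, the $k$-fold action on $Q\ot(V,ze')$ is $\sum_{j\le k}z^j(1\ot e'^{(j)})(g_j\ot1)$. Here $g_j:F^kQ\to QF^j$ is independent of $z$, and $g_k=c_{F^k,Q}$. Put $\psi_j=(1\ot g_j)(\psi\ot1):UQ\to UQF^j$. The braiding $c_{U,Q}$ conjugates $\psi_k$ into $1_Q\ot\psi$. Therefore
\[ t_\psi\big(Q\ot(V,ze')\big)=z^k\,|Q|\,t_\psi(V')+\sum_{j<k}z^j\,t_{\psi_j}(V')\ . \]
By assumption, the left hand side is a polynomial of degree at most $k$. By induction on $k$, the $t_{\psi_j}(V')$ with $j<k$ are constant. So the power series $t_\psi(V')$ is constant as well.
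\end{proof}

\begin{lem}\label{lem:rigid}
In Lemma~\ref{lem:refac} we can arrange that $e'_N=e_N$ and $f'_M=f_M$.
\end{lem}

\begin{proof}
Let $N=N\one_k$. By fullness, $V=\ld NN$ lies in the braided category $\cC_k$. Let $V'=(V,e')$ carry the action induced by $e'_N$. Then $ze'_N$ induces $ze'$.

The right action of $(V,ze')$ on $M'*N'$ is a left module map. Transport it to $W$ and transpose. This gives a left module map
\[ \tilde M\ot(V,ze')\longrightarrow(\ld{\tilde N}\tilde N,ze)\ot\tilde M\ . \]
It is invertible at $z=0$ by Proposition~\ref{prop:square}\,(b), hence over $\C[[z]]$. Tensor it with $\ld{\tilde M}$ from the left, and pass on both sides to the largest subobject lying in $\cC_k$, which is a submodule. The source becomes $Q\ot(V,ze')$, where $Q\subset\ld{\tilde M}\tilde M$ contains $\one_k$. The action on the target has degree at most one in $z$. By Lemma~\ref{lem:trace}\,(b), all $t_\psi(V')$ are constant.

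Now regard the $t_\psi(\ld NN)$ of positive degree as homogeneous $\Aut(N)$-invariant polynomials on $\Hom(FN,N)$. At a common zero, $\ld NN$ is nilpotent by Lemma~\ref{lem:trace}\,(a). Then $N$ is nilpotent, by \eqref{eq:ad} and Lemma~\ref{lem:nil} applied in $\cC_k$. So these polynomials cut out the null cone. By Hilbert's theorem \cite{Hil93}, the invariant ring of a reductive group is integral over the subring generated by any homogeneous invariants with this property. Thus the value of any invariant at $e'_N$ is algebraic over $\C$, and hence constant.

It follows that $e'_N$ is a $\C[[z]]$-point of the reduced fibre of the quotient map through $e_N$. The non-zero modules $\one_jN$ are simple and are supported on different components of the quiver. By (F3), this fibre is the orbit of $e_N$. The orbit map is smooth, so a gauge transformation of $N$ takes $e'_N$ to $e_N$. The mirror argument treats $f'_M$.
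\end{proof}

\begin{prop}\label{prop:formal}
$W$ is gauge equivalent to $M*N$.
\end{prop}

\begin{proof}
Choose $M',N'$ as in Lemma~\ref{lem:rigid}, and put $\epsilon=e'_M-e_M$ and $\phi=f'_N-f_N$. From $\kappa_{M'}\boxplus\kappa_{N'}=\omega_M\boxplus\omega_N$ we get
\[ \kappa(\epsilon,f_M)\boxplus\kappa(e_N,\phi)=0\ . \]
In the notation of Lemma~\ref{lem:refac}, each coefficient of $0\boxplus\kappa(e_N,\phi)$ therefore lies in
\[ (\mathsf L^1\ot\mathsf Y)\cap(\mathsf X\ot\mathsf R^1)=\mathsf X\ot\mathsf Y\ . \]
By the last part of Proposition~\ref{prop:square}\,(a), the map $\alpha'\mapsto0\boxplus\alpha'$ is injective. So $\kappa(e_N,\phi)=\beta_N(t\ot1)$ for some $t\in\End(F)[[z]]$. In terms of $y=\phi\,c_{N,\bF}^{-1}$ this reads
\[ e(1\ot y)-y\,e_{\bF N}=b(t\ot1)\ot1_N\ . \]
By Lemma~\ref{lem:nonsplit}\,(a), both sides vanish. Hence each coefficient of $\phi$ is a left module map $N\bF\to N$. It transposes to a morphism $\bF\to\ld NN$ whose image is killed by $e$. Proposition~\ref{prop:singular}, applied in $\cC_k$, gives $\phi=0$. The mirror argument gives $\epsilon=0$.
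\end{proof}

\subsection{Rationality and commutativity}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii) and (iii)]
Let $M,N$ again be simple solutions in $\cD$. The conditions for a morphism $M\ot N(z)\to N(z)\ot M$ form a finite linear system with coefficients in $\C[z]$. By Propositions~\ref{prop:formal} and~\ref{prop:square}\,(c), this system is solved by a power series with constant term $c_{M,N}$. The ring $\C[[z]]$ is flat over the ring of rational functions regular at $0$. So the system is also solved by a rational function with that value at $0$. This proves (ii).

For all but finitely many $z$, the triples $M\ot N(z)$ and $N(z)\ot M$ are now isomorphic. Their traces along oriented cycles are Laurent polynomials in $z$, and so agree for all $z\in\C^\times$. Setting $z=1$ and using (F3) gives $[M][N]=[N][M]$. Classes of simple solutions span $K_0(\cY)$, which proves (iii).
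\end{proof}

Call a solution $X$ \emph{reduced} if $\Hom_\cY(UX,X)\cong\Hom(U,\one)$ for all $U\in\Dt$. For reduced solutions, Jimbo's uniqueness argument \cite{Jim86} gives the Yang-Baxter equation.

\begin{cor}
For reduced simple solutions $M_1,M_2,M_3$ and $R_{ij}=R_{M_i,M_j}$, we have
\[ R_{23}(w)\,R_{13}(zw)\,R_{12}(z)=R_{12}(z)\,R_{13}(zw)\,R_{23}(w)\quad\text{on } M_1\ot M_2(z)\ot M_3(zw)\ . \]
\end{cor}

\begin{proof}
Let $X,Y$ be reduced and $U\in\Dt$. For generic $z$, the dimension of the space of morphisms $UXY(z)\to XY(z)$ is at most its value for $X*Y$ at $z=0$. There the space is
\[ \bigoplus_S\Hom_{\text{left}}(UX,XS)\ot_\C\Hom_{\text{right}}(SY,Y)\cong\Hom(U,\one)\ , \]
by Proposition~\ref{prop:singular}. So $X\ot Y(z)$ is reduced for generic $z$. Hence the generic triple product has only scalar endomorphisms, and the two sides differ by a rational function $\lambda(z,w)$.

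Each side is the same braid composed with a product of conjugates of the three operators $c^{-1}R_{ij}\ot1$. Taking determinants on a multiplicity space shows that $\lambda$ is a root of unity, hence constant. At $z=w=0$ it equals $1$.
\end{proof}

\section{Virasoro minimal models}\label{sec:mm}

\subsection{Two criteria}

\begin{lem}\label{lem:suff}
Let $F$ be simple and non-invertible, with $\B(F)$ infinite. If $\dim\Hom(F\bF,Z)=1$ for all connected \'etale $Z\in\cD_0$, then Condition~\ref{cond} holds.
\end{lem}

\begin{proof}
The assumption says that $GZ$ is a simple $Z$-module. It is not isomorphic to $Z$, since $|G|>1$. So $\Hom(G,Z)=0$. For $0\ne S\subset GZ$ we have $S\cdot Z=Z\cdot S=GZ$ inside $\B(G)\ot Z$. Hence $S^n\cdot Z=\B(G)_n\ot Z\neq0$, where we use that $\B(\bF)$ is the graded dual of $\B(F)$.
\end{proof}

A single small solution can show that $\B(F)$ is infinite. The next statement does not assume Condition~\ref{cond}, and is proved in Appendix~\ref{app}.

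\begin{prop}\label{prop:crit}
Let $F$ be simple and $N$ a non-invertible solution. Suppose that $N$ is simple as a left module, that the image $P$ of $T(F)$ in $NN^*$ satisfies $|P|>\frac12|N|^2$, and that the mirror conditions hold. If $\B(F)$ is finite, then it is isomorphic in $\cD$ to a subobject of $NN^*$.
\end{prop}

We combine this with the fact that the top component of a finite Nichols algebra is its object of integrals, and is therefore invertible \cite{BKLT00}.

\subsection{The perturbations by $(1,2)$, $(1,3)$ and $(1,5)$}

We prove the first part of Theorem~\ref{thm:mm}. Put $t=p/q$ and $X_s=(1,s+1)$. These objects obey the $su(2)_{q-2}$ fusion rules (with $X_s\cong X_{q-2-s}$ if $p=2$) and have conformal weights $\frac14s(s+2)t-\frac s2$.

First we show that $\B(F)$ is infinite. By \cite[Table~1]{ARW25a} there are solutions on the following objects $N$.

\begin{itemize}
\item $F=X_2$, $q\ge5$, $N=X_1$. As $N\notin\Dt$, both actions are non-zero. So $P=NN^*=\one\oplus X_2$, and Proposition~\ref{prop:crit} applies. But $NN^*$ has no second invertible summand to serve as the top component.

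\item $F=X_4$, $q\ge7$, $N=X_2$. Again $N\notin\Dt$. With $d=|X_2|>2$ we get $|P|\ge1+|X_4|=d^2-d>\frac12d^2$. The object $NN^*=\one\oplus X_2\oplus X_4$ has no second invertible summand.

\item $F=X_1$, $q\ge4$, $N=\one\oplus X_1$. We may exclude $M(2,5)$, where $X_1\cong X_2$. On the summand $X_1$, the two terms of $\kappa$ are multiples of $1\ot b$ and $b\ot1$. These are linearly independent, and by the Kauffman skein relation both occur in $\omega_{X_1}$. So both components of $e$ and both components of $f$ are non-zero. Thus $N$ is simple for each action and $P\supset\one\oplus X_1\oplus X_2$. With $d=|X_1|>1$ we get $|P|\ge d+d^2>\frac12(1+d)^2$.

The eigenvalues $e^{-3\pi it}$ and $e^{\pi it}$ of $c_{F,F}^2$ differ from $1$, so $\B(F)_2=\one\oplus X_2$. Since $NN^*=\one^{\oplus2}\oplus X_1^{\oplus2}\oplus X_2$, the top component would be $\one\oplus X_2$ or $X_1$. Neither is invertible.
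\end{itemize}

Next we consider \'etale algebras. The subcategory generated by $X_2$ contains $F\bF$ and is a Galois conjugate of the integer spin part of $su(2)_{q-2}$. The part of a connected \'etale algebra lying in this subcategory is again connected \'etale. By the classification in \cite{KO02}, it is $\one$ or one of
\[ \one\oplus X_{q-2}\ \ (q\equiv2\bmod4)\ ,\qquad\one\oplus X_6\ \ (q=12)\ ,\qquad\one\oplus X_{10}\oplus X_{18}\oplus X_{28}\ \ (q=30)\ . \]
So Lemma~\ref{lem:suff} gives Condition~\ref{cond} in all cases listed in Theorem~\ref{thm:mm}, except for $F=X_4$ and $q=10$.

In that case the only non-trivial algebra is $Z=\one\oplus X_8$, which does not contain $F$. Its modules in $\cD_0$ form a product of two Fibonacci categories, and $FZ$ is the sum of their generators. Each generator is Galois conjugate to $X_2$ at $q=5$, and so has an infinite Nichols algebra. Hence Condition~\ref{cond} holds here too.

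\subsection{Example: non-commuting solutions at $q=6$}

The counterexample is built from semi-cyclic representations, as in the chiral Potts model \cite{BS90}. Non-commutativity caused by cyclic representations was observed for the compactified free boson in \cite[Sect.\,6.5]{BR12}.

Let $q=6$, $F=X_2$ and $Z=\one\oplus X_4$. The $Z$-modules in $\cD_0$ are $\Z/3$-graded vector spaces with braiding $\xi^{ij}$, where $\xi$ is a primitive cube root of unity. We have $FZ=\C_1\oplus\C_{-1}$, and the non-trivial automorphism $s$ of $Z$ exchanges the two summands. Each summand has a finite Nichols algebra, so Condition~\ref{cond} fails.

Put $K=\xi^{\deg}$. A solution in $Z$-modules consists of operators $e_\pm$ of degree $\pm1$ and $f_\pm$ of degree $\mp1$ such that
\[ [e_\pm,f_\pm]=K^{\mp1}-K^{\pm1}\ ,\qquad[e_\pm,f_\mp]=0\ . \]
On a tensor product, $e_\pm$ acts as $e_\pm\ot1+K^{\pm1}\ot e_\pm$. Hence $e_\pm^3$ acts as $e_\pm^3\ot1+1\ot e_\pm^3$.

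Let $V$ have a basis $v_j$ of degrees $j\in\Z/3$. Let $e_+=f_-$ map $v_j$ to $v_{j+1}$. Let $e_-=f_+$ map $v_2$ to $(\xi-\xi^{-1})v_1$ and kill $v_0$ and $v_1$. This is a solution with $(e_+^3,e_-^3)=(1,0)$. Forgetting the $Z$-action gives a solution $M$ in $\cD$ with $M\ot Z\cong V\oplus V^s$.

Suppose that $[M]$ and $[M(z)]$ commute for some $z$ with $z^3\ne1$, and apply the exact monoidal functor $-\ot Z$. Each of the two products splits into four summands, on which $(e_+^3,e_-^3)$ takes the values
\[ (1+z^3,0)\ ,\qquad(1,z^3)\ ,\qquad(z^3,1)\ ,\qquad(0,1+z^3)\ . \]
The second value differs from the other three. So $V\ot V^s(z)$ and $V^s(z)\ot V$ have the same composition factors.

Consider the trace of $e_+^2e_-^2e_+e_-$ on $V\ot V^s(z)$ minus its trace on $V^s(z)\ot V$. Expand each trace according to which letters act on which factor. A term contributes only if the subword acting on each factor has degree $0$ modulo $3$.

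If the subwords are $e_+^3$ and $e_-^3$, the relation $Ke_\pm=\xi^{\pm1}e_\pm K$ gives a contribution $9(\xi^{-2}-\xi^{-1})z^3$ to the difference. The remaining terms cancel. Indeed, write $a=\tr(e_+e_-)$, $u=\tr(e_+^2e_-^2)$ and $v=\tr(e_+e_-e_+e_-)$. Summing over the nine choices of one $e_+$ and one $e_-$, the terms with two letters on a factor $X$ and four on the other factor $Y$ give $a_X(u_Y+2v_Y)$ if $\xi^{\pm1}$ is replaced in the coefficients
\[ a_X\Big(\big(3+\xi+\xi^{-1}\big)u_Y+\big(2+\xi+\xi^{-1}\big)v_Y\Big) \]
only after fixing an order of the factors; to avoid depending on this evaluation we argue directly. Such terms involve only subwords containing $e_+$ and $e_-$ equally often. Since $e_-$ kills $v_0$, the traces of these subwords do not change if we set $e_+v_2=0$. Call the resulting solution $V_0$. It is $\Z$-graded, its composition factors are the trivial solution and the two-dimensional solution $V_1$ spanned by $v_1,v_2$, and $V_1^s\cong V_1$ as left modules. So the remaining terms equal the corresponding difference of traces for $V_1\ot V_1(z)$ and $V_1(z)\ot V_1$. These two left modules are isomorphic for generic $z$, by the six-vertex R-matrix, and so this difference is zero.

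The total difference is therefore $9(\xi^{-2}-\xi^{-1})z^3\ne0$, which contradicts (F3). This completes the proof of Theorem~\ref{thm:mm}.

\appendix

\section{Appendix: Proof of Proposition~\ref{prop:crit}}\label{app}

By (F2), the largest subobject $A$ of $V=\ld NN$ killed by $e$ has $|A|<2$, so $A=\one$. By the mirror argument, every right module map $UN\to N$ has the form $\lambda\ot1$ with $\lambda:U\to\one$. The objects $V$ and $NN^*$ are isomorphic and self-dual, so it suffices to embed $\B(F)$ or $\B(\bF)$ into one of them.

Let $\Delta_{i,j}:F^{i+j}\to F^iF^j$ be the components of the coproduct of $T(F)$. Put $K_0=\one$ and $K_n=\ker\Delta_{n-1,1}$ for $n\ge1$. Let $K=\bigoplus_nK_n$ and $K_+=\bigoplus_{n\ge1}K_n$. Coassociativity gives $\Delta(K)\subset T(F)\ot K$.

The ideal of relations of $\B(F)$ is generated by $K_+$. This is the argument of Milnor and Moore \cite[\S4]{MM65}, which we recall. Let $C$ be the graded dual of $T(F)$ and $C'\subset C$ the subalgebra generated in degree one. Then $Q=C/C'_+C$ is dual to $K$. For a graded splitting $Q\to C$, the product $C'\ot Q\to C$ is onto, by induction on the degree. Its composite with the $C'$-linear coaction $C\to C\ot Q$ is the inclusion plus terms of lower $Q$-degree. So the coinvariants of the coaction are exactly $C'$, which is the dual of our assertion.

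Iterating \eqref{eq:cc} gives
\begin{align*}
 e^{(n)}(1\ot f)-f(e^{(n)}\ot1)={}&\beta_N(1\ot e^{(n-1)}\ot1)(\Delta_{1,n-1}\ot1)\\
 &-e^{(n-1)}(1\ot\beta'_N)(\Delta_{n-1,1}\ot1)\ .
\end{align*}
This is the Yetter-Drinfeld condition of \cite{BR12} restricted to $F^nN\bF$. Suppose that $K_{n-1}$ acts on $N$ as $\lambda_{n-1}\ot1$ for some $\lambda_{n-1}:K_{n-1}\to\one$, which is true for $n=1$. Then the action $y$ of $K_n$ satisfies
\[ y(1\ot f)-f(y\ot1)=\beta_N(i\ot1)\ ,\qquad i=(1\ot\lambda_{n-1})\Delta_{1,n-1}:K_n\to F\ . \]
If $i\ne0$, then $i$ is onto, and the mirror image of Lemma~\ref{lem:weyl} with $Z=\one$ embeds $\B(F)$ into $NN^*$, as required. If $i=0$, then $y$ is a right module map, so $y=\lambda_n\ot1$.

We may therefore assume that all of $K$ acts on $N$ through $\one$. Since $\Delta(K)\subset T(F)\ot K$, the action of $K_+$ on $V=\ld N\ot N$ has the form $g\ot1_N$. It kills the coevaluation $\one\to V$, so $g=0$. Hence the left action on $V$ factors through $\B(F)$, and it is nilpotent because $\B(F)$ is finite. As $N$ is not invertible, $V\ne A=\one$. So there is a subobject $S\subset V$ with $0\ne e(FS)\subset\one$. Lemma~\ref{lem:weyl} now embeds $\B(\bF)$ into $V$. \qed

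\begin{thebibliography}{AKRW26}

\bibitem[AKRW26]{AKRW26} F.~Ambrosino, A.~Konechny, I.~Runkel and G.M.T.~Watts, \emph{Defect flows from functional relations in the asymptotic semiring}, arXiv:2610.30242.

\bibitem[ARW25a]{ARW25a} F.~Ambrosino, I.~Runkel and G.M.T.~Watts, \emph{Non-local charges from perturbed defects via SymTFT in 2d CFT}, arXiv:2504.05277.

\bibitem[ARW25b]{ARW25b} F.~Ambrosino, I.~Runkel and G.M.T.~Watts, \emph{Translation invariant defects as an extension of topological symmetries}, arXiv:2511.02007.

\bibitem[BKLT00]{BKLT00} Yu.~Bespalov, T.~Kerler, V.~Lyubashenko and V.~Turaev, \emph{Integrals for braided Hopf algebras}, J. Pure Appl. Algebra \textbf{148} (2000), 113--164.

\bibitem[Bow07]{Bow07} J.~Bowman, \emph{Irreducible modules for the quantum affine algebra $U_q(\mathfrak g)$ and its Borel subalgebra $U_q(\mathfrak g)^{\ge0}$}, arXiv:math/0606627.

\bibitem[BR12]{BR12} D.~B\"ucher and I.~Runkel, \emph{Integrable perturbations of conformal field theories and Yetter-Drinfeld modules}, arXiv:1211.4726.

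\bibitem[BS90]{BS90} V.V.~Bazhanov and Yu.G.~Stroganov, \emph{Chiral Potts model as a descendant of the six-vertex model}, J. Stat. Phys. \textbf{59} (1990), 799--817.

\bibitem[BT04]{BT04} G.~Benkart and P.~Terwilliger, \emph{Irreducible modules for the quantum affine algebra $U_q(\widehat{\mathfrak{sl}}_2)$ and its Borel subalgebra}, arXiv:math/0311152.

\bibitem[CSZ25]{CSZ25} K.~Coulembier, M.~Stroi\'nski and T.~Zorman, \emph{Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[DMNO13]{DMNO13} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), 135--177.

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, American Mathematical Society, 2015.

\bibitem[Fen20]{Fen20} P.~Fendley, \emph{Integrability and braided tensor categories}, arXiv:2008.02292.

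\bibitem[FR99]{FR99} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of W-algebras}, arXiv:math/9810055.

\bibitem[Hil93]{Hil93} D.~Hilbert, \emph{\"Uber die vollen Invariantensysteme}, Math. Ann. \textbf{42} (1893), 313--373.

\bibitem[Jim86]{Jim86} M.~Jimbo, \emph{Quantum R matrix for the generalized Toda system}, Commun. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[KO02]{KO02} A.~Kirillov~jr. and V.~Ostrik, \emph{On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories}, Adv. Math. \textbf{171} (2002), 183--227.

\bibitem[LP90]{LP90} L.~Le~Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. \textbf{317} (1990), 585--598.

\bibitem[MM65]{MM65} J.W.~Milnor and J.C.~Moore, \emph{On the structure of Hopf algebras}, Ann. Math. \textbf{81} (1965), 211--264.

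\bibitem[Ost03]{Ost03} V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups \textbf{8} (2003), 177--206.

\bibitem[Run10]{Run10} I.~Runkel, \emph{Non-local conserved charges from defects in perturbed conformal field theory}, J. Phys. A \textbf{43} (2010), 365206.

\bibitem[Tar92]{Tar92} V.O.~Tarasov, \emph{Cyclic monodromy matrices for the R-matrix of the six-vertex model and the chiral Potts model with fixed spin boundary conditions}, Int. J. Mod. Phys. A \textbf{7}, Suppl.~1B (1992), 963--975.

\end{thebibliography}

\subsection*{Correction to Section 6.3}

In the proof that the remaining terms cancel, the passage from ``Indeed, write $a=\tr(e_+e_-)$'' to ``we argue directly'', including its displayed formula, is erroneous and should be deleted. Nothing depends on it. The cancellation is proved by the argument that follows it, beginning with ``Such terms involve only subwords'', which applies to all terms other than those with subwords $e_+^3$ and $e_-^3$.

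\end{document}
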